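\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LCDM}{$\Lambda$CDM}

\begin{document}

\begin{center}
{\large\bf Barrow HDE with an arbitrary spectrum of exponents:\\
sharp statefinder, $O_m$ and distance diagnostics in FLRW Universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Barrow holographic dark energy (BHDE) with the Hubble cut-off in a flat FLRW universe, allowing the entropy to be any positive mixture of Barrow terms. For every $n\ge2$ we determine exactly what $n$ luminosity distances, $n$ Hubble rates, or $H_0$ together with $n-1$ statefinders, imply within this infinite-dimensional class. Admissible data either fix the model or are fitted by exactly two models with $n$ parameters. These two give the sharp upper and lower bounds at every other redshift, and the gap between them closes like $1/n!$. We obtain necessary and sufficient tests for the statefinder hierarchy at every order and for any number of $O_m(z)$ values. Three distances determine the usual one-exponent model, and $2k+2$ distances identify a $k$-exponent model among all spectra. No Barrow spectrum shares three distances with \LCDM, and on any bounded redshift range a model with $\Delta=1$ is at least as close to \LCDM{} at every redshift. The results also correct earlier reports of phantom and Chaplygin-like behavior in this model.
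\end{abstract}

\section{Introduction}

Supernova observations show that the expansion of the universe is accelerating \cite{sn}. Holographic dark energy (HDE) explains this by tying the dark energy density to the entropy of a horizon of size $L$, the infrared (IR) cut-off \cite{li}. Many entropies have been tried; see the review \cite{review}.

Such models are usually compared through geometrical diagnostics. The standard ones are the statefinder pair $(r,s)$ \cite{sf}, its extension to higher derivatives of the scale factor \cite{hier}, and the function $O_m(z)$ \cite{om}. Dunajski and Gibbons \cite{dg} showed how a Friedmann equation with finitely many parameters becomes an algebraic relation among these derivatives.

Barrow \cite{barrow} proposed that a fractal horizon of area $B$ has entropy $(B/B_0)^{1+\Delta/2}$, where $B_0$ is the Planck area and $0\le\Delta\le1$. Saridakis \cite{sar} built BHDE from it. With $L=H^{-1}$ \cite{ss}, the expansion law is that of Dvali and Turner \cite{dt} and of Tsallis HDE \cite{tsallis}. For $\Delta=1$ it is that of the flat self-accelerating DGP brane \cite{dgp}.

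Pradhan, Dixit and Bhardwaj \cite{source} plotted $(r,s)$ and $O_m$ for four values of $\Delta$ in order to separate this model from \LCDM, and later reached fourth order in the hierarchy \cite{bdp}. Bolotin, Yanovsky and Yerokhin \cite{byy} related a single exponent to the deceleration and jerk parameters. Luciano and Saridakis \cite{ls} introduced HDE with a sum of two powers of the area, which was confronted with data in \cite{lei}. Each of these works fixes the number of exponents in advance.

Here we consider all entropies
\begin{equation}\label{S}
S=\int_I\Big(\frac{B}{B_0}\Big)^{1+\Delta/2}dw(\Delta),\qquad I=[0,\beta],
\end{equation}
where $w$ is a finite non-negative measure and $0<\beta<\infty$. The Barrow range is $\beta=1$. A point mass gives the model of \cite{source}. Two point masses give that of \cite{ls} when both powers are at least one. The exponent $\Delta=2$ gives a cosmological constant.

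Our aim is to decide which finite sets of diagnostics this class can produce, and to find the best possible predictions that follow from them. To our knowledge this has not been done before. The idea of bounding a class of measures by two extremal ones with few atoms comes from the Chebyshev--Markov--Krein theory of moments \cite{kn}. We show that Hubble rates and statefinders reduce to a linear problem of that kind. Distances depend nonlinearly on the measure, so we give a direct proof that covers all three types of data.

Section 2 sets up the field equations, and section 3 proves the main result. Section 4 treats the statefinder. Section 5 treats $O_m(z)$ and the separation from \LCDM. We conclude in section 6.

\section{Basic field equations}

The holographic prescription $\rho_D\propto S/L^4$ with $L=H^{-1}$ gives $\rho_D=\int_IH^{2-\Delta}dC(\Delta)$, with $C\ge0$. We take the flat FLRW metric and separately conserved dust, so that
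\begin{equation}
3M_p^2H^2=\rho_m+\rho_D,\qquad \dot\rho_m+3H\rho_m=0 .
\end{equation}
With $E=H/H_0$ and $x=(1+z)^3$, this reads $E^2=\Omega_{m0}x+\int E^{2-\Delta}d\nu$, where $\nu\ge0$, $\nu(I)=1-\Omega_{m0}$ and $\Omega_{m0}>0$. Putting $d\sigma=\Delta\,d\nu/\Omega_{m0}$, we get
\begin{equation}\label{master}
\frac{x}{E^2}=1+\int_Ik_\Delta(\ln E)\,d\sigma(\Delta),\qquad
k_\Delta(v)=\int_0^ve^{-\Delta y}dy .
\end{equation}
An area-law term in (\ref{S}) drops out, since it only rescales the matter density.

A \emph{model} is a pair $(H_0,\sigma)$, where $H_0>0$ and the \emph{spectrum} $\sigma$ is any finite non-negative measure on $I$. It comes from an entropy (\ref{S}) exactly when $\int d\sigma/\Delta<\infty$, and one may then take $\Omega_{m0}^{-1}=1+\int d\sigma/\Delta$. We call such models \emph{proper}. The others are limits of proper ones. For example, an atom of $\sigma$ at zero arises when $\Delta$ and $\Omega_{m0}$ tend to zero at a fixed ratio. We keep these limits so that our bounds are attained.

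Let $u=\ln H$ in a fixed unit, and $d\mu=H_0^{\Delta-2}d\sigma$. Equation (\ref{master}) becomes
\begin{equation}\label{W}
e^{2u}W(u)=x,\qquad W(u)=g+\int_Ik_\Delta(u)\,d\mu,\qquad W'(u)=\int_Ie^{-\Delta u}d\mu ,
\end{equation}
with a real constant $g$. Thus $W$ is non-decreasing and concave. On the set where $W>0$, the function $e^{2u}W$ rises from $0$ to $\infty$ with positive derivative. Hence $H(z)$ is unique and smooth for all $z>-1$, and $dH/dz>0$. Conversely, any pair $(g,\mu)$ for which $W$ is positive somewhere defines a model. For $z\ge0$, Eq.~(\ref{master}) gives $1\le E\le x^{1/2}$.

The deceleration parameter obeys $du/d\ln a=-(1+q)$, so differentiating (\ref{W}) gives
\begin{equation}\label{q}
\frac{W'}{W}=\frac{1-2q}{1+q},\qquad -1<q\le\frac12 .
\end{equation}
Conservation of dark energy gives its equation of state,
\begin{equation}\label{eos}
1+\omega_D=\frac{1+q}{3\rho_D}\int_I(2-\Delta)H^{2-\Delta}dC .
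\end{equation}
For one exponent this formula is standard; see for example \cite{df}. The right side is positive in the Barrow range, so the phantom crossing reported in \cite{source} does not occur.

\section{Extremal models}

Let $R=1/H$, and let $Y$ denote either of the observables
\begin{equation}
Y(z)=R(z)\qquad\text{or}\qquad Y(z)=\frac1z\int_0^zR(z')\,dz'=\frac{d_L(z)}{z(1+z)} .
\end{equation}
Choose nodes $z_1,\dots,z_n$, with repetitions allowed. The \emph{$n$ data} of a model are the values of $Y$ at the nodes, together with its first $m-1$ derivatives at any node that occurs $m$ times. This covers Hubble rates, luminosity distances, and pairs of radial and transverse distances (double nodes). Taking all nodes at $z=0$ gives the statefinders.

A model with finitely many atoms has \emph{order}
\[
p=1+2\,\#\{\text{atoms in }(0,\beta)\}+\#\{\text{atoms at }0\text{ or }\beta\}.
\]
This counts its parameters: $H_0$, the weights, and the interior exponents. Its \emph{sign} is $\tau=-1$ if $0$ is an atom, and $\tau=+1$ otherwise. A spectrum with infinite support has order $\infty$. Order one is the Einstein--de Sitter universe.

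Zeros are always counted with multiplicity. We use three facts.

\begin{itemize}
\item[(a)] If $f(u)$ has $m$ zeros in an interval, then $(\partial_u+c)f=e^{-cu}(e^{cu}f)'$ has at least $m-1$ there, by Rolle's theorem. By induction, a nonzero function annihilated by a product of $m$ such real factors has at most $m-1$ zeros.

\item[(b)] For two models $M,M^*$, the difference $R-R^*$ is a smooth positive multiple of $(W-W^*)(u^*(z))$. Indeed, with $X(v)=e^{2v}W(v)$,
\[
X(u^*)-X(u)=e^{2u^*}(W-W^*)(u^*),
\]
and $[X(u^*)-X(u)]/(u^*-u)$ is smooth and positive.

\item[(c)] If $Y-Y^*$ has $m$ zeros, then $R-R^*$ has at least $m$ zeros in the smallest interval containing them and $0$. For distances, apply Rolle's theorem to $z(Y-Y^*)$. The same holds for first variations $\delta Y$ and $\delta R$.
\end{itemize}

\begin{lemma}\label{zeros}
Let $M^*$ have finite order $p$ and sign $\tau$, and let $M$ be any other model. Then $Y-Y^*$ has at most $p$ zeros in $z>-1$. If it has $p$ zeros $\zeta_i$, it has the sign of $\tau\prod_i(z-\zeta_i)$, and $\tau(R-R^*)>0$ for $z>\max(0,\zeta_1,\dots,\zeta_p)$.
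\end{lemma}

\begin{proof}
List the atoms of $\mu^*$ as $\Delta_1,\dots,\Delta_{p-1}$, writing interior atoms twice, and put $Q(\Delta)=\prod_j(\Delta_j-\Delta)$. On $I$ we have $\tau Q\ge0$, with equality only at these atoms. The function $F=W-W^*$ is not identically zero, and
\[
\mathcal LF:=\partial_u\prod_j(\partial_u+\Delta_j)F=\int_IQ(\Delta)e^{-\Delta u}d\mu .
\]
Either $\mathcal LF\equiv0$, and $F$ has at most $p-1$ zeros, or $\tau\mathcal LF>0$ everywhere, and $F$ has at most $p$ zeros.

Suppose that $F$ has $p$ zeros. Let $F_j$ be the result of applying the first $j$ factors of $\mathcal L$. By (a), $F_j$ has exactly $p-j$ zeros, and none lies to the right of the last zero of $F_{j-1}$. Start from $\tau F_p>0$ and integrate each factor from the last zero of $F_{j-1}$. This gives $\tau F>0$ to the right of the last zero of $F$.

By (b), the lemma follows for $Y=R$. For distances, (c) gives the bound on the number of zeros. If there are $p$ of them, all zeros of $R-R^*$ lie at or below $\zeta=\max(0,\zeta_1,\dots,\zeta_p)$. Then $z(Y-Y^*)=\int_\zeta^z(R-R^*)dz'$ has sign $\tau$ for $z>\zeta$, which fixes the sign everywhere.
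\end{proof}

\begin{lemma}\label{open}
Take any $m$ nodes in $(-1,\infty)$. A model of order at least $m$ lies in a smooth $m$-parameter family of models on which the $m$ data are local coordinates.
\end{lemma}

\begin{proof}
We take $g$ as one parameter, and choose $m-1$ more so that every nonzero parameter variation gives a $\delta W$ with at most $m-1$ zeros.

If the support is finite, list the weight of each atom, followed by its position if it is interior. Keep the first $m-1$ entries. Then $\delta W$ is nonzero and is annihilated by a product of $m$ factors, so (a) applies.

If the support is infinite, choose $m-1$ disjoint closed intervals $I_j$ of positive mass, and multiply $\mu$ on $I_j$ by $1+\theta_j$. If all $\delta\theta_j$ vanish, $\delta W$ is a nonzero constant. Otherwise choose a polynomial $P$ of degree at most $m-2$, with all its roots in the gaps between the intervals, such that $\delta\theta_jP\ge0$ on $I_j$. Then
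\[
P(-\partial_u)\,\delta W'=\sum_j\delta\theta_j\int_{I_j}P(\Delta)e^{-\Delta u}d\mu>0,
\]
and (a) applies again.

By (\ref{W}), $\delta R=R\,\delta W/(2W+W')$. If all $m$ data had zero variation, (c) would give $m$ zeros of $\delta W$. Hence the Jacobian of the data is invertible.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\ge2$ data be given at nodes in $[0,Z]$, and suppose that some model fits them. Exactly one of the following holds.
\begin{itemize}
\item[(i)] A model of order less than $n$ fits, and no other model does.
\item[(ii)] Exactly two models of order $n$ fit, $M^+$ with sign $+1$ and $M^-$ with sign $-1$. At every $z>-1$ that is not a node, the values of $Y(z)$ over all other fitting models form exactly the non-empty open interval between $Y^+(z)$ and $Y^-(z)$. Each of these values is attained by a proper model. Every fitting model other than $M^\pm$ also satisfies
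\begin{equation}\label{env}
H^-(z)<H(z)<H^+(z)\qquad\text{for all }z>Z .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
If a model of order less than $n$ fits, Lemma \ref{zeros} gives (i). Assume that none does.

\emph{Compactness.} Fix one fitting model $M^*$ and let $J=u^*([0,Z])$. For any fitting model, $W-W^*$ has at least two zeros in $J$, by (b) and (c). So $W'=W^{*\prime}$ somewhere in $J$, which bounds $\mu(I)$. Also $W=W^*$ somewhere in $J$, which bounds $g$ and gives $\max_JW\ge\min_JW^*>0$. Any sequence of fitting models therefore has a subsequence along which $g$ converges and $\mu$ converges weakly, and the limit is a model. Along it $W$ converges locally uniformly with all derivatives, and so does $H(z)$. Hence the limit fits the data.

\emph{Existence.} Some fitting model has order greater than $n$. Indeed, given one of order $n$, we add a small new atom and restore the data by Lemma \ref{open} and the implicit function theorem. Now fix $z$, not a node, and let $T$ be the compact set of values $Y(z)$ of fitting models. By Lemma \ref{open} with $m=n+1$, every fitting model of order greater than $n$ gives an interior point of $T$. Thus $\min T<\max T$, and every boundary point of $T$ comes from a model of order $n$.

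\emph{Uniqueness and bounds.} Apply Lemma \ref{zeros} to two fitting models of order $n$, with each in turn as $M^*$. Their signs must be opposite, so there are exactly two. The set $T$ has interior points and no boundary points except its extremes, so it is an interval. Lemma \ref{zeros} with $M^*=M^\pm$ gives (\ref{env}).

\emph{Proper models.} An interior value of $T$ comes from a model of order greater than $n$. In its $(n+1)$-parameter family from Lemma \ref{open}, move all the mass of $\mu$ on $[0,\eta)$ to the point $\eta$. For small $\eta>0$ this changes the data map by a small amount in the $C^1$ norm, so the $n+1$ data can be restored. The new spectrum is supported in $[\eta,\beta]$, and the model is proper.
\end{proof}

Theorem \ref{main} tells us how many measurements are needed. A model with $k$ exponents has order at most $2k+1$, so \emph{any $2k+2$ data identify it among all spectra}. If its exponents are interior, $2k+1$ data never do so. Among models with at most $k$ exponents, all positive, $2k+1$ data suffice, since all these models have sign $+1$. In particular, any three distances determine $(H_0,\Omega_{m0},\Delta)$ in the model of \cite{source}, for $\Delta>0$ and $0<\Omega_{m0}<1$.

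The theorem also gives a complete test of data. Start with two nodes. For $z_1<z_2$ the ratio $Y(z_2)/Y(z_1)$ is less than $1$, and at a double node $Y'/Y$ is less than $0$. By Lemma \ref{zeros} with $p=1$, each quantity is at least its Einstein--de Sitter value. All values in these ranges occur already for
\begin{equation}\label{top}
\sigma=t\,\delta_\beta,\qquad t\ge0 .
\end{equation}
Indeed, $t=0$ is Einstein--de Sitter, while (\ref{master}) and (\ref{q}) give $E\to1$ and $q\to-1$ uniformly on $[0,Z]$ as $t\to\infty$. The overall scale of $Y$ is set by $H_0$. Now add distinct nodes one at a time. Each new value is admissible \emph{if and only if} it equals the unique prediction in case (i), or lies in the closed interval between $Y^+$ and $Y^-$ in case (ii).

The remaining freedom shrinks factorially, wherever the nodes are placed.

\begin{theorem}\label{rate}
If two models share $n\ge2$ data at nodes in $[0,Z]$, then
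\begin{equation}
\max_{0\le z\le Z}\Big|\ln\frac{H(z)}{\tilde H(z)}\Big|\le\beta^{n-1}e^{\beta U}\frac{U^n}{n!},
\qquad U=\tfrac32\ln(1+Z).
\end{equation}
\end{theorem}

\begin{proof}
If either spectrum vanishes, the models coincide by Lemma \ref{zeros}. Otherwise label them so that $H_0\ge\tilde H_0$, and let $J=[\ln H_0,\ln H_0+U]$. For $0\le z\le Z$, both $u$ and $V=\max(u,\tilde u)$ lie in $J$. For $F=W-\tilde W$, Eq.~(\ref{W}) gives
\begin{equation}\label{split}
F(u)=x\,(e^{-2u}-e^{-2\tilde u})+[\tilde W(\tilde u)-\tilde W(u)] .
\end{equation}
Both terms have the sign of $\tilde u-u$, so concavity gives $|F(u)|\ge|u-\tilde u|\,\tilde W'(V)$.

By (b) and (c), $F$ has $n$ zeros in $J$. The derivatives $W^{(n)}$ and $\tilde W^{(n)}$ have the same sign. The remainder formula of polynomial interpolation therefore gives, for some $\xi\in J$,
\[
|F(u)|\le\frac{U^n}{n!}|F^{(n)}(\xi)|\le\frac{U^n}{n!}\beta^{n-1}\max\{W'(\xi),\tilde W'(\xi)\}.
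\]
The logarithmic derivatives of $W'$ and $\tilde W'$ lie in $[-\beta,0]$, so $\tilde W'(\xi)\le e^{\beta U}\tilde W'(V)$. Moreover $W'(\eta)=\tilde W'(\eta)$ for some $\eta\in J$. Writing $y_+=\max(y,0)$, we get
\[
W'(\xi)\le e^{\beta[(\eta-\xi)_++(V-\eta)_+]}\,\tilde W'(V)\le e^{\beta U}\tilde W'(V).
\]
Combining the two bounds on $|F(u)|$ proves the claim.
\end{proof}

Theorem \ref{main} uses only that $x(z)$ is smooth and positive, with $x(0)=1$ and $dx/dz>0$. It therefore also holds with radiation, for a given redshift of matter--radiation equality.

\section{Statefinder}

The statefinder hierarchy is built from $A_n=a^{(n)}/(aH^n)$. We have $q=-A_2$, $r=A_3$, $s=(r-1)/[3(q-\frac12)]$ and
\begin{equation}\label{An}
\frac{dA_n}{d\ln a}=A_{n+1}+[n(1+q)-1]A_n .
\end{equation}
The present values of $H,A_2,\dots,A_n$ are equivalent to $n$ data at $z=0$. We exclude $q=\frac12$, which occurs only for $\sigma=0$.

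Define $b_j=(-1)^jW^{(j+1)}/W'$. By (\ref{W}), $b_j$ is the $j$-th moment of the probability measure proportional to $H^{-\Delta}d\mu(\Delta)$. These moments are purely geometrical. Differentiating (\ref{q}) and using $dq/d\ln a=q+2q^2-r$, we find
\begin{equation}\label{b1}
b_1=2-\frac{3(1-r)}{(1+q)^2(1-2q)}=2-\frac{9s}{2(1+q)^2}.
\end{equation}
The identity $db_j/du=b_1b_j-b_{j+1}$ gives the rest:
\begin{equation}\label{rec}
b_{j+1}=b_1b_j+\frac1{1+q}\frac{db_j}{d\ln a}.
\end{equation}
By (\ref{An}) and induction, $b_j$ is a universal rational function of $A_2,\dots,A_{j+2}$. It is affine in $A_{j+2}$, with the nonzero coefficient $3/[(1+q)^{j+1}(1-2q)]$.

\begin{theorem}\label{hier}
Let $n\ge3$. Numbers $q\ne\frac12,\ r,\ A_4,\dots,A_n$ are the statefinders of a model at some epoch if and only if $-1<q<\frac12$ and the following matrices, formed from $b_0=1$, (\ref{b1}) and (\ref{rec}), are positive semidefinite:
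\[
\begin{array}{lll}
(b_{i+j})_{i,j=0}^{k}\quad\text{and}&(\beta b_{i+j+1}-b_{i+j+2})_{i,j=0}^{k-1}&\text{if }n=2k+2,\\[4pt]
(b_{i+j+1})_{i,j=0}^{k}\quad\text{and}&(\beta b_{i+j}-b_{i+j+1})_{i,j=0}^{k}&\text{if }n=2k+3.
\end{array}
\]
\end{theorem}

\begin{proof}
By the truncated Hausdorff moment theorem \cite[Ch.~10]{sch}, the matrix conditions hold exactly when $b_0,\dots,b_{n-2}$ are the moments of a probability measure $\pi$ on $[0,\beta]$. This proves necessity. Conversely, take $\sigma=m_0\pi$ with $m_0=(1-2q)/(1+q)$. At $z=0$ this model has the given $q,b_1,\dots,b_{n-2}$, and these determine $A_3,\dots,A_n$ one after another.
\end{proof}

For the Barrow range, the case $n=3$ gives the exact allowed region
\begin{equation}
\tfrac29(1+q)^2\le s\le\tfrac49(1+q)^2 .
\end{equation}
Thus $s>0$ and $r<1$ at all times, and the Chaplygin region $r>1$, $s<0$ is never entered. For one exponent $b_1=\Delta$, and (\ref{b1}) is a relation of the kind used in \cite{byy}. Since then $1+q=3(1-\Omega_D)/[2-(2-\Delta)\Omega_D]$, it gives
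\begin{equation}
s=\frac{2(2-\Delta)(1-\Omega_D)^2}{[2-(2-\Delta)\Omega_D]^2},\qquad r=1-\tfrac32(1-2q)s .
\end{equation}
These replace Eqs.~(18) and (19) of \cite{source}, which do not give $(r,s)=(1,0)$ at $\Delta=2$.

At the next order, (\ref{rec}) gives
\begin{equation}
A_4=-(2+3q)r+\frac{9qs\,(q+2q^2-r)}{1+q}+\tfrac13(1+q)^3(1-2q)\,(b_2-b_1^2),
\end{equation}
with the exact range $0\le b_2-b_1^2\le b_1(\beta-b_1)$. So $q$ and $r$ measure the mean exponent, and $A_4$ measures its variance. The spectrum is a single exponent exactly when this variance vanishes at one epoch.

For given $H_0,q_0,r_0$ with $0<b_1<\beta$, the extremal models of Theorem \ref{main} are
\begin{equation}
\sigma^+=m_0\,\delta_{b_1},\qquad
\sigma^-=m_0\Big[\Big(1-\frac{b_1}{\beta}\Big)\delta_0+\frac{b_1}{\beta}\,\delta_\beta\Big],\qquad m_0=\frac{1-2q_0}{1+q_0}.
\end{equation}
Hence the one-exponent model of \cite{source} has the largest $H(z)$, at every $z>0$, among all spectra with the same $H_0$, $q_0$ and $r_0$.

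For statefinder data Theorem \ref{rate} can be sharpened. Let $\beta\le2$, and let two models share $H_0,A_2,\dots,A_n$ today. Then for $z\ge0$,
\begin{equation}\label{sharp}
\Big|\ln\frac{H}{\tilde H}\Big|\le\frac43(1-2q_0)\Big(\frac\beta4\Big)^{n-1}\frac{v^n}{n!},\qquad v=\ln\min(E,\tilde E).
\end{equation}
To prove this, note that $\sigma$ and $\tilde\sigma$ have mass $m_0$ and equal moments up to degree $n-2$. For $y\ge0$, interpolating $e^{-\Delta y}$ at the $n-1$ Chebyshev points of $I$ leaves an error of at most $2(\beta y/4)^{n-1}/(n-1)!$. Suppose that $u\le\tilde u$. Integrating against $\sigma-\tilde\sigma$ and over $0\le y\le v$ gives
\[
H_0^2|F(u)|\le4m_0(\beta/4)^{n-1}v^n/n! .
\]
By (\ref{split}), $F(u)\ge(\tilde u-u)(2\tilde W+\tilde W')(\tilde u)$. The function $2\tilde W+\tilde W'$ is non-decreasing for $\beta\le2$, so here it is at least $(2+m_0)/H_0^2$. Since $m_0/(2+m_0)=(1-2q_0)/3$, we obtain (\ref{sharp}).

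As an example take $\beta=1$ and $q_0=-\frac12$. Theorem \ref{main} with $n=2$ bounds $E$ by the solution of $5E^2-4E=x$, so $v<1.016$ for $z\le2$. On this range the right side of (\ref{sharp}) is below $3\times10^{-2}$, $2\times10^{-3}$ and $10^{-4}$ for $n=3,4,5$. For $n=5$ the model $M^+$ has two exponents, and a model of lower order has at most two. So two exponents reproduce $H(z)$ for every Barrow spectrum with this $q_0$ to one part in $10^4$ on $0\le z\le2$.

\section{$O_m(z)$ diagnostics}

The diagnostic $O_m(z)=(E^2-1)/(x-1)$ is constant for flat \LCDM. Equation (\ref{W}) gives $dx/d(H^2)=W+W'/2$, which increases strictly with $H$ when $\beta<2$ and $\sigma\ne0$. Then $E^2$ is strictly concave in $x$, and $O_m$ strictly decreases with $z$. In the classification of \cite{om} this is the quintessence signature.

Knowing $H_0$ and $n-1$ values of $O_m$ is the same as knowing $n$ data for $Y=R$. Section 3 therefore decides exactly which lists of $O_m$ values can occur. The first case is explicit. Let $\beta=1$, $0<z_1<z_2$ and $0<O_m(z_1)<1$, and write $E_i^2=1+(x_i-1)O_m(z_i)>0$. The extremal spectra for the nodes $0,z_1$ are multiples of $\delta_1$ and $\delta_0$. Substituting them in (\ref{master}), we find that $O_m(z_2)$ is admissible if and only if
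\begin{equation}
\frac{1-E_2^{-1}}{1-E_1^{-1}}\ \le\ \frac{x_2E_2^{-2}-1}{x_1E_1^{-2}-1}\ \le\ \frac{\ln E_2}{\ln E_1}.
\end{equation}
For \LCDM{} the middle term is $(1-E_2^{-2})/(1-E_1^{-2})$, which violates the left inequality. The next result identifies the models that come closest to \LCDM.

\begin{theorem}\label{close}
Let $\beta<2$, let $M$ be any model, and let $Y_\Lambda$ belong to a flat \LCDM{} universe with $0<\Omega_{m0}<1$. Then $M$ does not share three data with it. Moreover, for any interval $K=[z_a,z_b]\subset[0,\infty)$ there is a model $D$ with the single exponent $\beta$ such that $Y_D(z)$ lies in the closed interval between $Y_\Lambda(z)$ and $Y_M(z)$ for every $z\in K$.
\end{theorem}

\begin{proof}
On the exponent range $[0,2]$, \LCDM{} has order two and sign $+1$. By Lemma \ref{zeros}, $f=Y_M-Y_\Lambda$ has the following property: it has at most two zeros, and if it has two, it has the sign of $(z-\zeta_1)(z-\zeta_2)$. This proves the first claim. For any $f$ with this property, the set $\{f\le0\}$ is an interval or is empty, and $f<0$ in its interior.

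If $Y_M>Y_\Lambda$ throughout $K$, increase the $H_0$ of $M$ until the curves touch. This moves $Y_M$ towards $Y_\Lambda$ at every point of $K$. We may therefore assume that
\[
N=\{z\in K:Y_M\le Y_\Lambda\}=[z_1,z_2]
\]
is not empty. Choose $D$ in the family (\ref{top}) to share the data of \LCDM{} at $z_1$ and $z_2$, with a double node if they coincide. Here $t>0$, by Lemma \ref{zeros} with $p=1$. Then $Y_D-Y_\Lambda$ has the sign of $(z-z_1)(z-z_2)$.

If $M=D$ we are done. Otherwise $f=Y_M-Y_D$ also has the property above, because $D$ has order two and sign $+1$ on $[0,\beta]$. Since $f\le0$ at $z_1$ and $z_2$, we have $Y_M\le Y_D\le Y_\Lambda$ on $N$.

Suppose that $f(z)\le0$ for some $z\in K$ with $z>z_2$. Then $z_2<z_b$, so $f(z_2)=0$. If $z_1<z_2$, this zero is interior to $\{f\le0\}$, which is impossible. If $z_1=z_2$, then $f'(z_2)=(Y_M-Y_\Lambda)'(z_2)\ge0$ while $f\le0$ on $[z_2,z]$. So $z_2$ is a double zero and $f>0$ elsewhere, again a contradiction. The case $z<z_1$ is symmetric. Hence $Y_\Lambda<Y_D<Y_M$ on $K\setminus N$.
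\end{proof}

Consider any survey of Hubble rates, or of distances, with independent errors and a \LCDM{} fiducial model. By Theorem \ref{close}, the smallest $\chi^2$ separation between that model and the whole Barrow class equals the smallest separation from the two-parameter family $\Delta=1$. A forecast for the flat DGP expansion law is therefore exactly the worst case for all Barrow spectra.

\section{Conclusion}

We have determined what finitely many geometrical measurements can say about BHDE with the Hubble cut-off, without fixing the number of exponents. The main results are as follows.

\begin{itemize}
\item Any $n$ admissible distances, Hubble rates or statefinder data either fix the model or select two $n$-parameter models that give sharp bounds at all other redshifts. The gap closes factorially in $n$.
\item A model with $k$ exponents is identified among all spectra by $2k+2$ data. For interior exponents this number is optimal.
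\item The statefinder hierarchy encodes the moments of the spectrum. This gives its exact allowed region at every order.
\item In the Barrow range there is no phantom or Chaplygin phase, and $O_m(z)$ decreases strictly for every nonzero spectrum.
\item Three exact data always separate the Barrow class from \LCDM, and $\Delta=1$ is the hardest case to separate.
\end{itemize}

These results concern the background of a flat, non-interacting universe with non-negative, constant weights in (\ref{S}). They are stated for exact data, and with measurement errors they apply to each point of a confidence region. No fit to observations has been made here.

\end{document}
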